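\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\M}{{\sf M}}

\begin{document}

\title[Optimal separation for reducible subgroups]{Optimal separation for free products of reducible subgroups of the mapping class group}
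\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torsion-free reducible subgroups of a mapping class group are known to generate a reducibly geometrically finite free product once their reducing systems are sufficiently separated and misaligned in the curve graph. We show that both thresholds can be taken logarithmic in the complexity of the surface, and that for closed surfaces neither can be of smaller order. In particular, Loa's surface-independent constant for multitwist groups has no analogue for reducible groups, even cyclic ones.
\end{abstract}

\maketitle

\section{Introduction}

The convex cocompact subgroups of Farb and Mosher \cite{FMo} contain no reducible elements of infinite order. Two relative notions make room for such elements: the \emph{parabolically geometrically finite} groups of Dowdall, Durham, Leininger and Sisto \cite{DDLS}, and the more general \emph{reducibly geometrically finite} (RGF) groups \cite{Uda,ABDHMW}. A subgroup of $\Mod(S)$ is RGF if it is hyperbolic relative to finitely many reducible subgroups and its coned-off Cayley graph has an equivariant quasi-isometric embedding into the curve graph $\cC(S)$.

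A basic way to obtain RGF groups is to combine reducible subgroups that lie far apart in $\cC(S)$. The aim of this paper is to determine how far apart they have to be. Throughout, $S$ is a connected oriented surface of finite type without boundary, and its complexity $\xi(S)$, the number of curves in a pants decomposition, is at least $2$. The closed surface of genus $g$ is $S_g$.

\subsection*{Combinations of reducible subgroups}
An infinite reducible subgroup $H$ has a canonical reducing multicurve $\partial H$. A family $\cH=\{H_1,\dots,H_n\}$ is \emph{$D$--separated} if $d_S(\partial H_i,\partial H_j)\ge D$ for $i\ne j$. It is \emph{$A$--misaligned} if the Gromov products satisfy $(\partial H_i\mid\partial H_k)_{\partial H_j}\ge A$ for distinct $i,j,k$. Call the pair $(D,A)$ \emph{sufficient} for $S$ if every $D$--separated, $A$--misaligned family $\cH$ of nontrivial torsion-free reducible subgroups generates its free product, and this group is RGF relative to $\cH$.

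Loa \cite[Theorem 1.1]{Loa} reached this conclusion for two multitwist groups, with a constant $D$ independent of the surface. Aougab, Bray, Dowdall, Hoganson, Maloni and Whitfield \cite[Theorem B]{ABDHMW} then proved that every surface has a sufficient pair. They do not estimate their constants. The values given by their proof exceed an exponent that makes every mapping class pure. For $S_g$ such an exponent is divisible by $1,2,\dots,g$, so these values are at least exponential in $g$.

\begin{question}
Is there a pair $(D,A)$ that is sufficient for all surfaces? If not, how quickly must $D$ and $A$ grow?
\end{question}

Our first theorem gives logarithmic constants.

\begin{introthm}\label{thm:upper}
There is an absolute constant $C$ with the following property. If $\cH=\{H_1,\dots,H_n\}$ is a $C\log\xi(S)$--separated and $C\log\xi(S)$--misaligned family of nontrivial torsion-free reducible subgroups of $\Mod(S)$, then $\langle H_1,\dots,H_n\rangle\cong H_1*\dots*H_n$, and this group is RGF relative to $\cH$. Every element not conjugate into a factor is pseudo-Anosov.
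\end{introthm}

Our second theorem shows that both logarithms are needed. Neither can be avoided by enlarging the other constant.

\begin{introthm}\label{thm:lower}
There is $\epsilon>0$ such that the following hold for all large $g$.
\begin{enumerate}
\item $\Mod(S_g)$ has an $(\epsilon\log g)$--separated pair of infinite cyclic reducible subgroups $H_1,H_2$ such that $\langle H_1,H_2\rangle$ is not isomorphic to $H_1*H_2$ and is not RGF relative to any collection of subgroups.
\item For every $D$, $\Mod(S_g)$ has a $D$--separated and $(\epsilon\log g)$--misaligned triple of infinite cyclic reducible subgroups with $\langle H_1,H_2,H_3\rangle\not\cong H_1*H_2*H_3$.
\end{enumerate}
\end{introthm}

\begin{corollary}
Among the pairs $(D,A)$ that are sufficient for $S_g$, the least value of $D$ and the least value of $A$ are both $\Theta(\log g)$ as $g\to\infty$.
\end{corollary}

\subsection*{Curves disjoint from their images}
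Theorem~\ref{thm:upper} comes from sharpening one step in the argument of \cite{Loa,ABDHMW}. Most of our work goes into the next result, which implies Theorem~\ref{thm:lower}. Write $\partial h$ for $\partial\langle h\rangle$.

\begin{introthm}\label{thm:slow}
There is $\epsilon'>0$ such that, for all large $g$, there are an infinite order reducible element $h\in\Mod(S_g)$ and a curve $\alpha$ with $d_{S_g}(\alpha,h\alpha)=1$ whose distance from every component of $\partial h$ is at least $\epsilon'\log g$.
\end{introthm}

As in Penner's examples of small dilatation \cite{Pen}, we build $h$ by composing a finite order rotation with twisting. We start from a symmetric filling system of curves and push it away from $\partial h$, one unit at a time. The use of the Bounded Geodesic Image Theorem to push curves off a ball is taken from Schleimer \cite{Sch} and Wright \cite{Wri}. The difficulty here is to do so while keeping the system almost invariant under $h$. We arrange that each unit of distance increases the frequency of the failures of invariance by only a bounded factor, which allows on the order of $\log g$ repetitions.

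\begin{remark}
The lower bounds are proved for closed surfaces only. We do not know whether Theorem~\ref{thm:upper} has the right order when the genus is fixed and the number of punctures grows. We have not tried to optimize $C$ or $\epsilon$.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{s:background} collects the results that we quote, and Section~\ref{s:upper} proves Theorem~\ref{thm:upper}. Section~\ref{s:detours} contains a local construction on a surface of genus two, and Section~\ref{s:system} builds the symmetric curve system. These are combined in Section~\ref{s:frames} to prove Theorem~\ref{thm:slow}. Section~\ref{s:examples} gives the examples of Theorem~\ref{thm:lower}.

\section{Background and notation}\label{s:background}

\subsection{Hyperbolic metric spaces}
The Gromov product is $(x\mid y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$. It is $1$--Lipschitz in each variable and is at most the distance from $z$ to any geodesic $[x,y]$. A geodesic space is \emph{$\delta$--hyperbolic} if always $(x\mid y)_z\ge\min\{(x\mid v)_z,(v\mid y)_z\}-\delta$. Repeated bisection gives the standard inequality
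\begin{equation}\label{e:chain}
(x_0\mid x_p)_z\ge\min_{0\le j<p}(x_j\mid x_{j+1})_z-\delta\lceil\log_2p\rceil .
\end{equation}

\begin{lemma}[{\cite[Lemma 2.1]{ABDHMW}}]\label{l:local}
Let $x_0,\dots,x_s$ be points of a $\delta$--hyperbolic space with $(x_{i-1}\mid x_{i+1})_{x_i}\le a$ and $d(x_i,x_{i+1})>4a+24\delta$ for all $i$. Then $d(x_0,x_s)\ge\frac12\sum_i d(x_i,x_{i+1})$.
\end{lemma}

\subsection{The curve graph and subsurface projections}
Two curves \emph{cross} if their geometric intersection number is positive. A curve \emph{cuts} a subsurface $Y$ if its projection $\pi_Y$ to $\cC(Y)$ is nonempty. For sets of curves $P,Q$, we write $d_Y(P,Q)$ for the diameter of $\pi_Y(P)\cup\pi_Y(Q)$. We write $\dist_Y(P,Q)$ for the least distance between $\pi_Y(P)$ and $\pi_Y(Q)$, which is $\infty$ if either is empty. A curve in a subscript stands for its annulus, and $T_c$ is the Dehn twist about $c$.

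We use two facts from \cite[Section 2]{MM2}: the projection of a multicurve has diameter at most $3$, and
\begin{equation}\label{e:twist}
d_c(x,T_c^kx)\ge|k|-5\qquad\text{whenever $x$ crosses $c$.}
\end{equation}
The constants in the next theorem do not depend on the surface.

\begin{theorem}\label{t:uniform}
There are integers $\delta,\M\ge1$ and a number $\lambda>0$ such that:
\begin{enumerate}
\item $\cC(S)$ is $\delta$--hyperbolic \cite{MM1,Aou,Bow,CRS,HPW}.
\item If every vertex of a geodesic in $\cC(S)$ cuts a proper subsurface $Y$, then the projection of the geodesic to $Y$ has diameter at most $\M$ \cite{MM2,Web}.
\item A pseudo-Anosov mapping class of a surface $Y$ has stable translation length at least $\lambda/\chi(Y)^2$ on $\cC(Y)$ \cite{MM1,GT}.
\end{enumerate}
\end{theorem}

Part (2) is the Bounded Geodesic Image Theorem (BGIT). We also need a consequence of the Behrstock inequality.

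\begin{lemma}[{\cite[Corollary 2.7]{ABDHMW}}]\label{l:behrstock}
Suppose consecutive curves in $\gamma_1,\dots,\gamma_L$ cross and $d_{\gamma_j}(\gamma_{j-1},\gamma_{j+1})\ge\M+30$ for $1<j<L$. Then the curves pairwise cross, and $d_{\gamma_j}(\gamma_i,\gamma_k)\ge\M+10$ whenever $i<j<k$.
\end{lemma}

\subsection{Reducible subgroups and free products}
A subgroup $H\le\Mod(S)$ is \emph{reducible} if it preserves a multicurve. The set $\partial H$ consists of the curves with finite $H$--orbit that cross no curve with finite $H$--orbit. When $H$ is infinite and reducible, this is a nonempty invariant multicurve \cite[Lemma 3.6]{ABDHMW}. For an element $h$, the multicurve $\partial h$ is the usual canonical reduction system, so the first return map to each component of $S\setminus\partial h$ is periodic or pseudo-Anosov \cite[Chapter 13]{FMa}.

We verify geometric finiteness with the following criterion. As in \cite{ABDHMW}, the definition of RGF presupposes that the groups are finitely generated.

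\begin{lemma}[{\cite[Lemma 5.1]{ABDHMW}}]\label{l:criterion}
Let $H_1,\dots,H_n$ be infinite reducible subgroups, and regard the cosets $uH_i$ in $H_1*\dots*H_n$ as vertices of the Bass--Serre tree. Suppose $d_S(u\partial H_i,v\partial H_j)$ is bounded below by an increasing affine function of the distance from $uH_i$ to $vH_j$. Then the free product injects into $\Mod(S)$, its image is RGF relative to $\{H_1,\dots,H_n\}$, and every element not conjugate into a factor is pseudo-Anosov.
\end{lemma}

\section{Small powers and the proof of Theorem~\ref{thm:upper}}\label{s:upper}

It may take a very large power to make a reducible element pure. To create one large projection, a polynomial power is enough.

\begin{lemma}\label{l:power}
There is an absolute constant $C_0$ such that, for each infinite order reducible $h\in\Mod(S)$, there are a proper subsurface $Y$ with $\partial Y\subset\partial h$ and an integer $1\le p\le C_0\xi(S)^3$ with $d_Y(x,h^px)>\M$ for every curve $x$ cutting $Y$.
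\end{lemma}

\begin{proof}
Put $\chi=|\chi(S)|\le\xi(S)+1$. An isometry moves every point by at least its stable translation length. If some component $Y$ of $S\setminus\partial h$ has a pseudo-Anosov first return map $h^k$, then $k\le\chi$, and $p=k(\lfloor\M\chi^2/\lambda\rfloor+1)$ works by Theorem~\ref{t:uniform}(3).

Otherwise all first return maps are periodic. Take $\gamma\in\partial h$, and let $Y_1,Y_2$ be the adjacent components, possibly equal, regarded as punctured surfaces. The return time to $Y_i$ is at most $\chi/|\chi(Y_i)|$. By the Hurwitz bound, the return map has order at most $42|\chi(Y_i)|$. So for some $1\le k\le(42\chi)^2$, the power $h^k$ is trivial on both $Y_1$ and $Y_2$. It therefore acts as a twist $T_\gamma^e$ on the curves that cross $\gamma$ and no other component of $\partial h$. These curves have infinite orbits, so $e\ne0$. By \eqref{e:twist}, $h^k$ has stable translation length at least $1$ on $\cC(\gamma)$. Let $Y$ be the annulus about $\gamma$ and let $p=k(\M+1)$.
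\end{proof}

Estimates like the next one, with constants depending on $S$ in an unspecified way, appear in \cite[Lemma 3.4]{Mah} and \cite[Lemma 8.5]{ABDHMW}. Set
\[\kappa=3+\delta\lceil\log_2(C_0\xi(S)^3)\rceil .\]

\begin{proposition}\label{p:product}
If $H$ is reducible, $h\in H$ has infinite order and $b\in\partial H$, then $(x\mid hx)_b\le\kappa$ for every curve $x$.
\end{proposition}

\begin{proof}
Take $Y$ and $p$ from Lemma~\ref{l:power}. By BGIT, some vertex of a geodesic $[x,h^px]$ does not cut $Y$, and hence does not cross $\partial Y$. The curve $b$ has finite $h$--orbit, so it does not cross $\partial Y$ either. Thus $(x\mid h^px)_b\le2$. On the other hand, $h^{-j}b\in\partial H$ is within distance $1$ of $b$, so
\[(h^jx\mid h^{j+1}x)_b=(x\mid hx)_{h^{-j}b}\ge(x\mid hx)_b-1 .\]
Now apply \eqref{e:chain} to $x,hx,\dots,h^px$.
\end{proof}

The rest of the argument is that of \cite[Section 8]{ABDHMW}.

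\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show that $A=\kappa+\delta+3$ and $D=4\kappa+28\delta+3$ suffice. Along a geodesic of the Bass--Serre tree, choose a component of $u\partial H_i$ for each coset vertex $uH_i$. Up to translation, three consecutive chosen curves are $a,b,ha'$, where $a\in\partial H_i$, $b\in\partial H_j$, $a'\in\partial H_k$, $i\ne j\ne k$, and $1\ne h\in H_j$.

The product $(ha\mid ha')_b=(a\mid a')_{h^{-1}b}$ is at least $A-2$ if $i\ne k$, and at least $D-3$ if $i=k$. In both cases it exceeds $\kappa+\delta$. Proposition~\ref{p:product} gives
\[\kappa\ge(a\mid ha)_b\ge\min\{(a\mid ha')_b,(ha'\mid ha)_b\}-\delta,\]
so $(a\mid ha')_b\le\kappa+\delta$. Consecutive chosen curves are at distance at least $D-2>4(\kappa+\delta)+24\delta$. Lemma~\ref{l:local} now supplies the lower bound required in Lemma~\ref{l:criterion}.
\end{proof}

\section{Detours on a surface of genus two}\label{s:detours}

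For the rest of the paper, fix
\[r=2\M+12,\qquad K=2r+30 .\]
Let $c_1,\dots,c_4$ be a chain of curves: consecutive curves intersect once, and the other pairs are disjoint. Their regular neighborhood $V$ has genus two and one boundary component. Let $T_i=T_{c_i}$ and $\Gamma=\langle T_1,\dots,T_4\rangle$, and put $\|u\|=d_V(c_1,uc_1)$ for $u\in\Gamma$.

A \emph{step} is an element $\tau=T_i^e$ with $|e|\le K$. Since $c_1$ and $\tau c_1$ are both disjoint from $c_4$, we have $\|\tau\|\le2$. A \emph{zigzag} of length $L$ is a word $u=T_{i_1}^{\pm K}\cdots T_{i_L}^{\pm K}$, with arbitrary signs, in which $i_1,\dots,i_L$ are consecutive terms of the periodic sequence $1,2,3,4,3,2,1,\dots$. Its prefix of length $j$ is written $u_j$.

\begin{lemma}\label{l:zigzag}
A zigzag $u$ of length $L$ has $\|u\|\ge L/5-5$.
\end{lemma}

\begin{proof}
Let $\gamma_j=u_j(c_{i_j})=u_{j-1}(c_{i_j})$. Consecutive $\gamma_j$ cross, and \eqref{e:twist} gives
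\[d_{\gamma_j}(\gamma_{j-1},\gamma_{j+1})=d_{c_{i_j}}(c_{i_{j-1}},T_{i_j}^{\pm K}c_{i_{j+1}})\ge K-8\ge\M+30 .\]
By Lemma~\ref{l:behrstock} and BGIT, a geodesic $[\gamma_1,\gamma_L]$ in $\cC(V)$ has, for each $j$, a vertex that does not cross $\gamma_j$.

Suppose a vertex $z$ crosses neither $\gamma_a$ nor $\gamma_b$, where $b\ge a+5$. Then it crosses no $\gamma_j$ with $a\le j\le b$, since otherwise $d_{\gamma_j}(\gamma_a,\gamma_b)\le6$. As $u_j=T_{\gamma_j}^{\pm K}u_{j-1}$, the curve $u_j^{-1}z$ is the same for all these $j$. It then crosses none of $c_1,\dots,c_4$, although these fill $V$. This contradiction shows that the geodesic has at least $L/5$ vertices. Finally, $d_V(c_1,\gamma_1)$ and $d_V(uc_1,\gamma_L)$ are at most $2$.
\end{proof}

\begin{lemma}\label{l:end}
For every $s$ there is $s'$ such that any $u,v\in\Gamma$ with $\|u\|,\|v\|\ge s'$ are joined by a path in the Cayley graph of $(\Gamma,\{T_i\})$ along which $\|\cdot\|\ge s$.
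\end{lemma}

\begin{proof}
The surface $V$ doubly covers a disk $\Delta$ with five cone points of order two. The standard generators of the braid group $B_5$ lift to $T_1,\dots,T_4$ \cite[Section 9.4]{FMa}, and a curve $o$ around the first two cone points lifts to two copies of $c_1$. Rafi and Schleimer \cite{RS} proved that lifting curves under a finite orbifold cover is a quasi-isometric embedding of curve graphs. So it suffices to prove the lemma for $B_5$, with $d_\Delta(o,uo)$ in place of $\|u\|$.

The graph $\cC(\Delta)$ is the curve graph of the six-punctured sphere. In it, the union of any two consecutive spheres about $o$ is connected \cite[Theorem 1.1]{Wri}. Hence so is the complement of any ball about $o$. It remains to show that, given a path from $uo$ to $vo$, there is a Cayley path from $u$ to $v$ whose translates of $o$ stay uniformly close to the given path.

The action of $B_5$ has finitely many orbits of vertices and edges, and finitely generated vertex stabilizers. Choose a set $F\ni o$ of representatives for the vertex orbits, and say that $a\in B_5$ lies over $\gamma$ if $\gamma\in aF$. Two elements over the same $\gamma$ differ by an element of the stabilizer of a point of $F$. Write this element in fixed generators of the stabilizer, and write these in the generators of $B_5$. This gives a Cayley path whose translates of $o$ stay uniformly close to $\gamma$. Also, over the two ends of any edge there lie two elements at uniformly bounded word distance. Concatenating paths of these two kinds finishes the proof.
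\end{proof}

\begin{proposition}\label{p:detour}
There are absolute constants $L,\ell$ with the following property. Let $P\subset\cC(V)$ be empty or have diameter at most $r$, let $\tau$ be a step, and let $u,v$ be zigzags of length $L$. Then there are $0\le p\le s\le\ell$ and $\omega_0,\dots,\omega_s\in\Gamma$ such that:
\begin{enumerate}
\item each $\omega_j^{-1}\omega_{j-1}$ is a step, and $\omega_s=v_1$;
\item $\omega_j=\tau u_{j+1}$ for $j\le p$;
\item for $j\ge p$, either $\omega_j\in\{v_1,\dots,v_L\}$ or $\dist_V(\omega_jc_1,P)\ge r$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\dist_V(c_1,P)\ge r+4$, use the sequence $\tau u_1,\tau,1,v_1$ with $p=0$. Otherwise $P$ lies within $2r+2$ of $c_1$. By Lemmas~\ref{l:zigzag} and~\ref{l:end}, there is an $L$ such that $\tau u$ and $v$ are always joined by a Cayley path on which $\|\cdot\|\ge3r+2$. Fix such a path for each of the finitely many triples $(\tau,u,v)$; this bounds $\ell$. Run through $\tau u_1,\dots,\tau u_L$, follow the path to $v_L$, and finish with $v_{L-1},\dots,v_1$. Take $p=L-1$.
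\end{proof}

\section{A symmetric curve system}\label{s:system}

We need a filling curve system with a symmetry of large order whose intersection graph has bounded diameter. Most curves will cross only boundedly many others.

\subsection{The surface}
Let $m$ be a large odd integer, and call a path of $50$ edges a \emph{segment}. We build a ribbon graph $\Theta$, starting from $m^2$ vertices $z_{a,b}$ with $a,b\in\Z/m$, called \emph{nodes}. For each $a$, add four numbered \emph{wheels}, which together form \emph{row $a$}. Each of these wheels consists of
\begin{itemize}
\item a \emph{rim}, the cycle formed by one segment from $z_{a,b}$ to $z_{a,b+1}$ for each $b$;
\item a \emph{stem}, a segment from $z_{a,a}$ to a new univalent vertex called the \emph{hub}.
\end{itemize}
Add four wheels for each \emph{column} $b$ in the same way, with the two indices exchanged. Distinct segments meet only at nodes. Choose the cyclic orders at the nodes so that each rim bounds a face containing its stem, and so that the shift $\rho\colon z_{a,b}\mapsto z_{a+1,b+1}$ extends to a ribbon graph automorphism preserving the numbering of the wheels. Then $\Theta\to\Theta/\rho$ is a $\Z/m$--cover.

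To adjust the genus, we allow two decorations at each of the $m$ nodes of $\Theta/\rho$. They are inserted in a corner outside the wheels and then lifted to $\Theta$:
\begin{enumerate}
\item[(a)] a pendant path of at most $300$ edges;
\item[(b)] two loops side by side, each a segment bounding a new face, with monodromies $+1$ and $-1$ around these faces.
\end{enumerate}

Glue a disk to each face of $\Theta$, remove a small open disk about every vertex, and let $S$ be the double of the result along its boundary. The shift induces a mapping class $\rho\in\Mod(S)$ with $\rho^m=1$.

\begin{lemma}\label{l:genus}
If $501m^2\le g\le684m^2$, the decorations can be chosen so that $S$ has genus $g$.
\end{lemma}

\begin{proof}
By Euler's formula, the genus of $S$ is $1+\#\text{edges}-\#\text{faces}$. Without decorations there are $400(m^2+m)$ edges and at most $16m^2$ faces. So the genus $g_0$ in that case lies in $[384m^2,401m^2]$, and $100m^2\le g-g_0\le300m^2$.

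Decorations of type (a) can add $km$ to the genus, for any $0\le k\le300m$. A decoration of type (b) leaves the monodromy of the surrounding face unchanged, and each of its two new faces has connected preimage. It therefore adds $100m-2$. As $m$ is odd, there is $0\le j<m$ with $j(100m-2)\equiv g-g_0\pmod m$. Use $j$ decorations of type (b), and make up the difference with type (a).
\end{proof}

\subsection{The curves}
Call the middle vertex of a rim segment a \emph{foot}. Inside each wheel, join the hub to the $m$ feet by disjoint arcs called \emph{spokes}, chosen $\rho$--equivariantly. Each vertex of $\Theta$ gives a curve on $S$, the boundary of its disk. Each edge or spoke also gives a curve, its double. Let $\cX$ be the set of all these curves, which we call by the names of the vertices, edges and spokes they come from.

The set $\cX$ is a union of two $\rho$--invariant multicurves: the vertices, and the edges together with the spokes. An edge or spoke intersects each of its two endpoints once, and there are no other intersections. A curve of $\cX$ is \emph{ordinary} if it is neither a hub nor a spoke.

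\begin{lemma}\label{l:fill}
Every curve on $S$ crosses an ordinary curve.
\end{lemma}

\begin{proof}
The vertex and edge curves are pairwise in minimal position, and they cut $S$ into two disks for each face of $\Theta$. A face contains at most one hub. Omitting that hub glues the two disks along a single arc. So the ordinary curves still cut $S$ into disks.
\end{proof}

Let $\cG$ be the graph on $\cX$ in which crossing curves are adjacent, \emph{except that hubs are not joined to spokes}. It is the barycentric subdivision of $\Theta$ with a leaf added at each foot, and it has the following properties.
\begin{enumerate}
\item[(G1)] Valences are at most $30$, the group $\langle\rho\rangle$ acts freely, and $\cG/\rho$ has no cycle of length less than $100$.
\item[(G2)] Hubs and spokes are leaves, and distinct leaves are more than $50$ apart.
\item[(G3)] Every curve is within $600$ of a node. Each of the eight wheels through a node has a foot at distance $50$ from the node and a spoke at distance $51$.
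\end{enumerate}
By (G1) and (G2), an embedded path in $\cG$ with four vertices is a chain. We call its regular neighborhood a \emph{box}, and identify it with $V$. Any two curves at $\cG$--distance at most $2$ belong to the chain of some box.

For each $c\in\cX$, choose an ordinary $\cG$--neighbor $c^*$, and do so $\rho$--equivariantly. For ordinary $c$, let $N(c)$ be the ball of radius $4$ about $c$ in $\cG$. Let $N^+(c)$ be the set of curves of $\cX$ that equal or cross a curve of $N(c)$.

\subsection{A time function}
Fix an odd integer $q>\max\{2\ell,1600\}$, and suppose that $q^R$ divides $m$. Two residues in $\Z/q^R$ are \emph{staggered} if their difference is at distance at least $q^{j-1}$ from $q^j\Z$ for every $1\le j\le R$. Given $t\colon\cX\to\Z/q^R$, we call two curves staggered if their $t$--values are.

\begin{lemma}\label{l:clock}
There is a function $t\colon\cX\to\Z/q^R$ with $t(\rho x)=t(x)+1$ such that:
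\begin{enumerate}
\item Crossing curves are staggered.
\item If $c$ is ordinary, $x\in N(c)$ and $x'\in N^+(c)\setminus\{x\}$, then $x$ and $x'$ are staggered.
\item Let $c_1,c_2$ be hubs or spokes of different wheels in one row or column. If $x_i\in\cX$ crosses $c_i$ or $c_i^*$ for $i=1,2$, then $x_1$ and $x_2$ are staggered.
\end{enumerate}
\end{lemma}

\begin{proof}
Given at most $800$ residues, there is a residue staggered against all of them. Indeed, choose it modulo $q,q^2,\dots$ in turn. At the $j$th stage there are $q$ options spaced $q^{j-1}$ apart, and each given residue excludes at most two.

Call a curve of a wheel, spokes included, \emph{remote} if its $\cG$--distance to the nodes exceeds $10$. The \emph{type} of a remote curve records the number of its wheel, together with one of the following: that it is a spoke, its position along a rim segment, or its position along the stem. There are at most $800$ types. Assign them pairwise staggered residues $\theta$, and set $t=a+\theta$ on the remote curves of row $a$ and of column $a$.

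Distinct remote curves within distance $10$ of each other belong to the same segment or its spoke. They therefore have different types and are staggered. By (G1), a ball of radius $10$ meets each orbit at most once, and it has fewer than $800$ vertices because it contains at most one node. So we can extend $t$ to the other orbits, one at a time, in such a way that any two distinct curves within distance $10$ are staggered.

A hub and its spokes are remote and have different types, which completes (1). In (2), if $N(c)$ contains no hub or spoke, then $N^+(c)$ lies in the ball of radius $5$ about $c$. Otherwise $N^+(c)$ consists of remote curves of one wheel, and only spokes can share a type. Two spokes occur in $N^+(c)$ only when $N(c)$ contains the hub, and then $x$ is not a spoke. In (3), the curves $x_1,x_2$ are remote and have different types.
\end{proof}

\section{Slow frames and the proof of Theorem~\ref{thm:slow}}\label{s:frames}

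Choose $x_0\in\cX$ with $t(x_0)=0$, and set
\[h=T_{x_0}\rho .\]
Then $h^m$ is the product of the twists about the disjoint curves $\rho^kx_0$. So $h$ is reducible of infinite order, and $\partial h$ is the $\rho$--orbit of $x_0$. Let $\cB_n$ be the set of curves within distance $n$ of some component of $\partial h$, and let $\cB_{-1}=\emptyset$. These sets are $h$--invariant.

We call an element $f\in\Mod(S)$ a \emph{frame} when we think of it as the curve system $f\cX$. A frame has \emph{height $n$} if every curve of $\cB_{n-1}$ crosses every curve of $f\cX$. Every frame has height $0$.

Fix $n\ge0$ and write $\cB=\cB_n$. For $y\in\cB$, let
\[\sigma_f(y)=\{x\in\cX: y\text{ crosses }fx\}.\]
Write $f\preceq f'$ if $\sigma_f(y)\subset\sigma_{f'}(y)$ for all $y\in\cB$. In that case, if $f$ has height $n$ then so does $f'$. We say that $f\preceq f'$ \emph{transmits} $c\in\cX$ if, whenever $c\in\sigma_f(y)$, all curves of $\cX$ crossing $c$ lie in $\sigma_{f'}(y)$. To reach height $n+1$ we must enlarge each $\sigma_f(y)$ to the whole of $\cX$.

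\subsection{Safe moves}

\begin{definition}
A \emph{move} is a pair $(Y,\phi)$ of one of two kinds.
\begin{itemize}
\item $Y$ is the annulus about some $c\in\cX$, and $\phi=T_c^{\pm K}$. The \emph{marker} is $x_Y=c^*$ and the \emph{footprint} is $\{c,c^*\}$.
\item $Y$ is a box with chain $c_1,\dots,c_4$, and $\phi\in\langle T_{c_1},\dots,T_{c_4}\rangle$. The marker is $x_Y=c_1$ and the footprint is the chain.
\end{itemize}
The move is \emph{safe} at $f$ if $\dist_Y(\phi x_Y,f^{-1}\cB)\ge r$.
\end{definition}

\begin{lemma}\label{l:safe}
Let $(Y,\phi)$ be a move and $f$ a frame.
\begin{enumerate}
\item If the move is safe at $f$, then $f\preceq f\phi$, and this transmits the core of $Y$ or each curve of its chain.
\item If $f$ has height $n$, then $\pi_Y(f^{-1}\cB)$ has diameter at most $r$, and for each $c\in\cX$ one of the twists $T_c^{\pm K}$ is safe at $f$.
\item Let $\eta$ be a product of twists about curves that cross no curve of the footprint. If the move is safe at one of $f$, $hf$, $f\eta$, then it is safe at all three.
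\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\pi_Y(\cX)$ has diameter at most $8$. Indeed, only one of the two multicurves forming $\cX$ cuts an annulus, and for a box their projections contain $c_1$ and $c_2$, which are at distance $2$. Let $y\in\cB$ and $x\in\cX$. If $f^{-1}y$ and $x$ both cut $Y$, then $\dist_Y(\phi x,f^{-1}y)\ge r-8>3$, so $x\in\sigma_{f\phi}(y)$. If one of them does not cut $Y$, then $\phi$ fixes it, and $i(f^{-1}y,\phi x)=i(f^{-1}y,x)$. Both assertions follow.

(2) Suppose $y\in\cB$ cuts $fY$. The other vertices of a shortest path from $y$ to $\partial h$ lie in $\cB_{n-1}$. They cross all of $f\cX$, so they cut $fY$ too. By BGIT, $\pi_{fY}(\cB)$ has diameter at most $2\M+3\le r$. If neither twist were safe, we would have $d_c(T_c^Kc^*,T_c^{-K}c^*)\le3r+6<2K-5$, contrary to \eqref{e:twist}.

(3) The set $\cB$ is $h$--invariant. The element $\eta$ preserves $Y$, fixes $x_Y$ and commutes with $\phi$.
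\end{proof}

Let $c$ be ordinary. We say that $\phi$ \emph{fires $c$ at $f$} if $\phi=\phi_1\cdots\phi_s$ for some moves $(Y_j,\phi_j)$ such that all footprints lie in $N(c)$, the $j$th move is safe at $f\phi_1\cdots\phi_{j-1}$, and $c$ is the core or a chain curve of $Y_1$. Then $f\preceq f\phi$ transmits $c$. By Lemma~\ref{l:safe}(3), firing is unaffected when $f$ is multiplied on the left by $h$, or on the right by twists about curves of $\cX\setminus N^+(c)$.

\subsection{Slow frames}

\begin{definition}
Let $w=q^j$ with $1\le j\le R$. A frame $f$ is \emph{$w$--slow} if
\[hf=f\psi\rho,\qquad\text{where}\quad\psi=\prod_{t(x)\equiv0\ (\mathrm{mod}\ w)}T_x^{e(x)}\quad\text{and}\quad|e(x)|\le K.\]
\end{definition}

The curves in this product are disjoint, by Lemma~\ref{l:clock}(1). The identity frame is $q^R$--slow.

In this subsection, $f$ is a $w$--slow frame of height $n$ with $w\ge q^3$, and $w'=w/q^2$. For $k\in\Z/m$, put $f_k=f\rho^k$ and $\psi_k=\rho^{-k}\psi\rho^k$. Each $f_k$ has height $n$, and
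\begin{equation}\label{e:recursion}
hf_{k-1}=f_k\psi_k .
\end{equation}
Say that $x\in\cX$ is \emph{due} at time $k$ if $t(x)+k\equiv0\pmod w$. Only curves due at time $k$ occur in $\psi_k$.

Given $c\in\cX$, call $k$ \emph{critical} if some curve crossing $c$ or $c^*$ is due at time $k$. If $k$ is not critical, then \eqref{e:recursion} and Lemma~\ref{l:safe}(3) show that a twist $T_c^{\pm K}$ is safe at $f_k$ exactly when it is safe at $f_{k-1}$. By Lemma~\ref{l:safe}(2), we can therefore choose \emph{default twists} $\zeta_k\in\{T_c^{\pm K}\}$ such that $\zeta_k$ is safe at $f_k$, and $\zeta_k=\zeta_{k-1}$ unless $k$ is critical.

Both of the next two lemmas change the frame in the same way. For orbit representatives $c$ of a $\rho$--invariant set $\cA\subset\cX$, we choose elements $\phi_{c,k}$ whose conjugates $\rho^k\phi_{c,k}\rho^{-k}$ commute. We then set $\Phi=\prod_{c,k}\rho^k\phi_{c,k}\rho^{-k}$ and $f'=f\Phi$, so that
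\begin{equation}\label{e:new}
hf'=f'\psi'\rho,\qquad\text{where}\quad\psi'=\Phi^{-1}\,\psi\,\prod_{c,k}\rho^k\phi_{c,k-1}\rho^{-k}.
\end{equation}

Call a $\rho$--invariant set $\cA$ of ordinary curves \emph{scattered} if $N(c)\cap N^+(c')=\emptyset$ for all distinct $c,c'\in\cA$. The first lemma is the main step. It transmits every curve of a scattered set, including those at critical times.

\begin{lemma}\label{l:ordinary}
If $\cA$ is scattered, there is a $w'$--slow frame $f'$ such that $f\preceq f'$ transmits every curve of $\cA$.
\end{lemma}

\begin{proof}
Fix an orbit representative $c$. We will define elements $\phi_k=\phi_{c,k}$ that fire $c$ at $f_k$.

Suppose $k_0$ is critical because $x$ is due. Then $x$ is within $\cG$--distance $2$ of $c$. By Lemma~\ref{l:clock}(2), this is the only instance of a curve of $N^+(c)$ being due at a time less than $w/q$ from $k_0$. In particular, the \emph{windows} $|k-k_0|<w/(2q)$ about the critical times are disjoint. Outside the windows, let $\phi_k=\zeta_k$.

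Consider one window, and number its times so that $k_0=0$ (adding $k_0$ to $t$ accordingly). Let $\tau$ be the power of $T_x$ in $\psi_0$, and choose a box $V$ whose chain contains $c$ and $x$. The chain curves and their markers lie in $N(c)$. By \eqref{e:recursion}, the same elements fire $c$ at all the $f_k$ with $k<0$ in the window, and likewise at all those with $k\ge0$.

Using Lemma~\ref{l:safe}(1) and (2), choose signs one at a time to extend $u_1=\zeta_{-1}$ and $v_1=\zeta_0$ to zigzags $u,v$ of length $L$ in $V$, so that each $u_j$ fires $c$ at $f_{-1}$ and each $v_j$ fires $c$ at $f_0$. Apply Proposition~\ref{p:detour} with $P=\pi_V(f_0^{-1}\cB)$. For $j\le p$, the element $\tau^{-1}\omega_j$ fires $c$ at $f_{-1}$. For $j\ge p$, the element $\omega_j$ fires $c$ at $f_0$, either as a prefix of $v$ or as a single safe move on $V$.

The step $\omega_j^{-1}\omega_{j-1}$ is a power of the twist about some chain curve $x_j$. Choose times
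\[-\ell w'\le k_1<\dots<k_p<0<k_{p+1}<\dots<k_s\le\ell w'\]
with $t(x_j)+k_j\equiv0\pmod{w'}$. They lie in the window because $q>2\ell$. Let $\omega(k)=\omega_j$, where $j$ is the number of these times that are at most $k$, and set
\[\phi_k=\tau^{-1}\omega(k)\quad\text{for }k<0,\qquad\phi_k=\omega(k)\quad\text{for }k\ge0 .\]
Each $\phi_k$ fires $c$ at $f_k$, and $\phi_k=\zeta_k$ when $k<k_1$ or $k\ge k_s$. (If $p=0$, read $k<0$ in place of $k<k_1$.) Put $\tau_{c,k}=\tau$ at the critical time, and $\tau_{c,k}=1$ at all noncritical times. Then
\begin{equation}\label{e:jump}
\phi_k^{-1}\tau_{c,k}\,\phi_{k-1}=\begin{cases}\omega_j^{-1}\omega_{j-1}&\text{if $k=k_j$ in some window,}\\1&\text{otherwise.}\end{cases}
\end{equation}

Do this for every window and every orbit. The factor $\rho^k\phi_{c,k}\rho^{-k}$ of $\Phi$ fires $\rho^kc$ at $f$, and is a product of twists about curves of $N(\rho^kc)$. Since $\cA$ is scattered, the factors commute, and each still fires its curve after any of the others have been applied. Hence $f\preceq f'$ transmits all of $\cA$.

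To check slowness, write $\psi=\eta\prod_{c,k}\rho^k\tau_{c,k}\rho^{-k}$, where $\eta$ collects the remaining twists. If $k$ is in a window for $c$, no curve of $\eta$ lies in $N^+(\rho^kc)$. If it is not, then $\phi_{c,k}=\phi_{c,k-1}$ is a power of $T_c$, and no curve of $\eta$ crosses $\rho^kc$. So $\eta$ commutes with $\Phi$, and \eqref{e:new} becomes
\[\psi'=\eta\prod_{c,k}\rho^k\big(\phi_{c,k}^{-1}\tau_{c,k}\,\phi_{c,k-1}\big)\rho^{-k}.\]
By \eqref{e:jump}, each nontrivial factor of the product is a twist, with exponent at most $K$ in absolute value, about a curve with $t\equiv0\pmod{w'}$. These curves are distinct from one another and from the curves of $\eta$. Thus $f'$ is $w'$--slow.
\end{proof}

A hub crosses too many curves for this argument to apply to hubs and spokes. For them we skip the critical times, and use the four wheels to make up for the loss.

\begin{lemma}\label{l:wheels}
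Let $\cA$ be the set of all hubs, or the set of all spokes. There is a $w'$--slow frame $f'$ such that $f\preceq f'$ transmits every curve of $\cA$ outside at most one wheel in each row and each column.
\end{lemma}

\begin{proof}
For an orbit representative $c$, divide $\Z/m$ into intervals $[k_0,k_0+w')$ with $t(c)+k_0\equiv0\pmod{w'}$. On such an interval, put $\phi_{c,k}=\zeta_k$ if $[k_0,k_0+w']$ contains no critical time, and put $\phi_{c,k}=1$ otherwise.

If $\phi_{c,k}$ or $\phi_{c,k-1}$ is nontrivial, then $k$ is not critical, so no curve of $\psi_k$ crosses or equals $c$. Thus \eqref{e:new} gives $\psi'=\psi\prod_{c,k}\rho^k\phi_{c,k}^{-1}\phi_{c,k-1}\rho^{-k}$. The new factors are twists with exponent $\pm K$ about curves that have $t\equiv0\pmod{w'}$ and do not occur in $\psi$. So $f'$ is $w'$--slow.

No curve of $\cA$ crosses another one or the marker of another one. By Lemma~\ref{l:safe}, $f\preceq f'$ transmits every curve that was twisted. If $c'\in\cA$ was not twisted, then some curve $x$ crossing $c'$ or $(c')^*$ has $t(x)$ within $w'$ of $w\Z$. Since $2w'<w/q$, Lemma~\ref{l:clock}(3) shows that this cannot happen in two different wheels of a row or column.
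\end{proof}

\subsection{Gaining height}

\begin{proposition}\label{p:height}
There is an absolute constant $E$ such that, if there is a $q^j$--slow frame of height $n$ with $j>E$, then there is a $q^{j-E}$--slow frame of height $n+1$.
\end{proposition}

\begin{proof}
The ordinary curves can be partitioned into a bounded number $\nu$ of scattered sets. Indeed, each of the $32$ orbits within $\cG$--distance $4$ of a hub is scattered by itself. A union of other orbits is scattered as soon as its curves are pairwise at $\cG$--distance at least $10$, and by (G1) greedy coloring divides these orbits into boundedly many such unions.

We use two procedures. Neither makes any set $\sigma(y)$ smaller.

\emph{Spreading.} Apply Lemma~\ref{l:ordinary} to each of the $\nu$ sets, and carry out $700$ such rounds. Curves that are not ordinary are leaves of $\cG$. So if $\sigma(y)$ contained an ordinary curve beforehand, it afterwards contains the ball of radius $700$ about that curve.

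\emph{Relaying.} Apply Lemma~\ref{l:wheels} to the spokes, then to the hubs, and then to the spokes again. In each row or column, some wheel is not an exception in any of the three applications. So if $\sigma(y)$ contained a spoke of each of the four wheels beforehand, it afterwards contains all the feet of one of them.

Now spread, relay, spread, relay and spread. Let $y\in\cB$, and follow $\sigma(y)$ using (G3). At the start it contains an ordinary curve, by Lemma~\ref{l:fill}. After the first spreading it contains a spoke of each wheel in some row. After relaying it contains all the feet of a wheel in that row. That wheel has a node in every column, so after the second spreading $\sigma(y)$ contains a spoke of every wheel of every column. After relaying again it contains all the feet of some wheel in each column. Every curve of $\cX$ is within distance $650$ of one of these feet, so the last spreading gives $\sigma(y)=\cX$.

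The resulting frame has height $n+1$. We used the two lemmas $2100\nu+6$ times, so we may take $E=2(2100\nu+6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Given a large $g$, let $R$ be maximal with $q^R\le g^{1/4}$. There is an odd multiple $m$ of $q^R$ with $501m^2\le g\le684m^2$. By Lemma~\ref{l:genus}, we can carry out the construction with $S=S_g$. Starting from the identity and applying Proposition~\ref{p:height} repeatedly, we obtain a $q$--slow frame $f$ of height $n=\lfloor(R-1)/E\rfloor$. Write $hf=f\psi\rho$.

Choose $x\in\cX$ with $t(\rho x)=0$, and let $\alpha=fx$. By Lemma~\ref{l:clock}(1), $\psi$ fixes $\rho x$, so $h\alpha=f(\rho x)$. The curves $x$ and $\rho x$ are disjoint, and they are not isotopic because $x^*$ crosses only the first. Hence $d_S(\alpha,h\alpha)=1$. As $\alpha$ crosses every curve of $\cB_{n-1}$, it does not belong to $\cB_{n-1}$. Finally, $q$ and $E$ are absolute constants, so $n\ge\epsilon'\log g$ for some absolute $\epsilon'>0$ and all large $g$.
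\end{proof}

\section{Examples and the proof of Theorem~\ref{thm:lower}}\label{s:examples}

Take $h$ and $\alpha$ from Theorem~\ref{thm:slow}, and let $n\ge\epsilon'\log g$ be the least distance from $\alpha$ to a component of $\partial h$. We prove Theorem~\ref{thm:lower} with $\epsilon=\epsilon'/2$.

\subsection{The separation constant}
Let $H_1=\langle h\rangle$, $H_2=\langle T_\alpha\rangle$ and $G=\langle H_1,H_2\rangle$. The pair is $n$--separated. The twists $T_\alpha$ and $hT_\alpha h^{-1}=T_{h\alpha}$ generate a copy of $\Z^2$, so $G$ is not isomorphic to the free group $H_1*H_2$.

Suppose $G$ were RGF relative to some collection. In a relatively hyperbolic group, every $\Z^2$ lies in a conjugate of a peripheral subgroup, and peripheral subgroups are almost malnormal \cite{Osi}. So some such conjugate $Q$ contains $T_\alpha$ and $T_{h\alpha}$. Then $Q\cap hQh^{-1}$ contains $T_{h\alpha}$ and is infinite, which forces $h\in Q$. Thus $G=Q$ is reducible. A curve with finite $G$--orbit crosses neither $\alpha$ nor $\partial h$, so $n\le2$. This is false for large $g$, and part (1) follows.

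\subsection{The misalignment constant}
Fix $b\in\partial h$, and choose a curve $\gamma$ with $d_S(\alpha,\gamma)$ very large. After applying a power of $T_\alpha$ to $\gamma$, we may assume that $d_\alpha(b,\gamma)>\M$. By BGIT, $(b\mid\gamma)_\alpha\le1$. It follows that
\[(\gamma\mid\alpha)_b\ge n-1,\qquad(\alpha\mid h\alpha)_b\ge n-1,\qquad(h\alpha\mid h\gamma)_b\ge n-2 .\]
Inequality \eqref{e:chain} and Proposition~\ref{p:product} now give
\[n-2-2\delta\le(\gamma\mid h\gamma)_b\le\kappa .\]
By the upper bound, the other two Gromov products of the triple $b,\gamma,h\gamma$, and all three of its distances, tend to infinity with $d_S(\alpha,\gamma)$. Replacing $b$ by $\partial h$ changes each product by at most $2$. So for any $D$ we can choose $\gamma$ such that the family
\[H_1=\langle h\rangle,\qquad H_2=\langle T_\gamma\rangle,\qquad H_3=\langle T_{h\gamma}\rangle\]
is $D$--separated and $(n-4-2\delta)$--misaligned. Since $H_3=hH_2h^{-1}$, the group they generate has two generators, and so is not isomorphic to the rank three free group $H_1*H_2*H_3$. This proves part (2).\qed

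\end{document}
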